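\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\bR}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HKE}{\operatorname{HKE}}
\newcommand{\PI}{\operatorname{PI}}
\newcommand{\capa}{\operatorname{cap}}

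\title{Extension property and heat kernel for reflected diffusion\\ beyond uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a symmetric diffusion with sub-Gaussian heat kernel estimates on a doubling metric measure space. Murugan (PTRF 2024) proved that a uniform domain has a scale-invariant extension property, that its reflected diffusion inherits the heat kernel estimates, and that its boundary carries no energy. We show that a John domain has this extension property if and only if its reflected diffusion inherits the heat kernel estimates, and if and only if it satisfies the Poincar\'e inequality. On spaces such as the Sierpi\'nski gasket and carpet, this gives a purely geometric criterion. We also prove that the boundary of every John domain is null for all energy measures.

For Newton--Sobolev spaces, the Poincar\'e inequality and measure density already imply the extension property. We show that this is false for sub-Gaussian diffusions: there is a corkscrew domain whose reflected diffusion inherits the heat kernel estimates, but which is not an extension domain.

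\medskip\noindent
\textbf{Keywords:} Reflected diffusion, sub-Gaussian heat kernel estimate, extension domain, John domain, energy measure.

\noindent\textbf{MSC:} 31C25, 31E05, 35K08, 46E36, 60J60.
\end{abstract}

\section{Introduction}

Let $X$ carry a symmetric diffusion whose heat kernel satisfies sub-Gaussian estimates, such as Brownian motion on the Sierpi\'nski gasket or carpet. Our aim is to identify domains $U\subset X$ from which functions of finite energy can be extended to $X$. We also ask whether this property is \emph{equivalent} to heat kernel estimates for the diffusion reflected at $\partial U$.

Jones \cite{Jon} proved that uniform domains in $\bR^n$ are Sobolev extension domains. Gyrya and Saloff-Coste \cite{GS} proved that Gaussian estimates pass to the reflected diffusion on inner uniform domains. In the sub-Gaussian setting, Murugan \cite[Theorems 2.7--2.9]{Mur24} obtained three results for a uniform domain. It has an extension operator that is bounded at all locations and scales, its reflected diffusion inherits the heat kernel estimates, and its boundary has zero energy measure. The last of these generalizes a result of Hino \cite{Hin} on the carpet.

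The heat kernel part has since been improved. Anttila \cite{Ant} proved it for inner uniform domains. Eriksson-Bique \cite{EB} then proved the resistance conjecture, which reduces heat kernel estimates to doubling, the Poincar\'e inequality and a capacity bound. Both approaches bypass the extension operator of the domain. As far as we know, the other two results have not been taken beyond uniform domains in this generality.

There is a natural candidate for the optimal extension theorem. For Newton--Sobolev spaces, a domain that satisfies the measure density condition and a Poincar\'e inequality is an extension domain; see \cite[Section 5]{BS}, \cite{HKT} and \cite{GIZ}. The proof uses the self-improvement theorem of Keith and Zhong \cite{KZ} and maximal functions of the gradient. For stable-like jump processes, Cao and Chen \cite{CC} showed that measure density alone suffices. One therefore expects that, \emph{among domains with measure density, the scale-invariant extension property is equivalent to heat kernel estimates for the reflected diffusion}. We prove this for John domains and disprove it in general. Informally, our results are as follows.
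\begin{enumerate}[(i)]
\item For a John domain, the scale-invariant extension property, the heat kernel estimates for the reflected diffusion, and the Poincar\'e inequality are equivalent (Theorem \ref{t:extend}). The last two are equivalent for every domain with measure density (Theorem \ref{t:hke}).
\item The boundary of every John domain has zero energy measure. So does the boundary of every domain with measure density and the Poincar\'e inequality (Theorem \ref{t:boundary}).
\item There is a corkscrew domain whose reflected diffusion inherits the heat kernel estimates, but on which some function of finite energy has no extension at all (Theorem \ref{t:example}).
\end{enumerate}
John domains are obtained by deleting the bound on the diameter of the curve from the definition of a uniform domain. Statements (i) and (ii) contain the three theorems of \cite{Mur24}. The second assertion of (i) is a short consequence of \cite{EB}; the main new results are the extension theorem, (ii) and (iii).

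Our extension operator is the reflection of Whitney balls used in \cite{Jon,BS,Mur24}. Its energy is a sum, over all scales, of squared differences of averages near $\partial U$. In a uniform domain each difference is controlled by a short chain of Whitney balls. In a John domain there may be no such chain. The Poincar\'e inequality then bounds each scale separately, but not their sum. Maximal functions of the gradient are not available either, since energy measures may be singular. We use instead that a function with little energy away from the boundary of a John domain is close to a bounded number of values. By the series law for resistors, a jump between two of these values costs much more at finer scales than at the current one. This allows the sum over scales to be absorbed (Proposition \ref{p:square}).

\medskip\noindent\textbf{Notation.}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the constants in the hypotheses, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constants $c,C,K$ may change from line to line. Balls are open, $B_U(x,r)=U\cap B(x,r)$, and $KB$ is the concentric dilate of $B$. The open $r$-neighborhood of a set $S$ is $[S]_r$, and $f_S$ is the $m$-average of $f$ on $S$. An \emph{$r$-net} is a maximal $r$-separated subset.

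\section{Framework and main results}

\subsection{Dirichlet spaces and heat kernel estimates}

An \emph{MMD space} $(X,d,m,\sE,\sF)$ consists of a metric space with relatively compact balls, a Radon measure of full support, and a strongly local regular Dirichlet form on $L^2(X,m)$. We write $\sE(f)=\sE(f,f)$, and $\Gamma(f)$ for the energy measure of $f$, whose total mass is $\sE(f)$.

We use the standard calculus of energy measures \cite[Section 3.2]{FOT}. In particular, $\Gamma(f)$ vanishes on open sets where $f$ is constant, and $\Gamma(f\vee g)\le\Gamma(f)+\Gamma(g)$. For each Borel set $S$, the map $f\mapsto\Gamma(f)(S)^{1/2}$ is a continuous seminorm on $\sF$. If $f_n\to f$ in $L^2$ and $\sup_n\sE(f_n)<\infty$, then $f\in\sF$ and $f_n\to f$ weakly in $\sF$, so that
\begin{equation}\label{e:lsc}
\Gamma(f)(S)\le\liminf_{n\to\infty}\Gamma(f_n)(S).
\end{equation}

A \emph{scale function} is an increasing homeomorphism $\Psi$ of $(0,\infty)$ such that $(R/r)^{\beta_1}\lesssim\Psi(R)/\Psi(r)\lesssim(R/r)^{\beta_2}$ for $r\le R$, where $1<\beta_1\le\beta_2$. Put
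\[
\Phi(s)=\sup_{r>0}\Big(\frac sr-\frac1{\Psi(r)}\Big),\qquad
\Theta(x,r)=\frac{m(B(x,r))}{\Psi(r)}.
\]
The estimate $\HKE(\Psi)$ says that the semigroup has a kernel $p_t$ such that, for all $t>0$ and almost all $x,y$,
\begin{align*}
p_t(x,y)&\le\frac{C}{m(B(x,\Psi^{-1}(t)))}\exp\Big(-ct\,\Phi\Big(\frac{c\,d(x,y)}t\Big)\Big),\\
p_t(x,y)&\ge\frac{c}{m(B(x,\Psi^{-1}(t)))}\qquad\text{if }d(x,y)\le c\Psi^{-1}(t).
\end{align*}
The \emph{Poincar\'e inequality} $\PI(\Psi)$ says that, for some $A_P\ge1$,
\[
\int_{B(x,r)}|f-f_{B(x,r)}|^2\,dm\lesssim\Psi(r)\,\Gamma(f)(B(x,A_Pr))\qquad(x\in X,\ r>0,\ f\in\sF).
\]
The \emph{capacity bound} $\capa(\Psi)$ says that every ball $B=B(x,r)$ has a \emph{cutoff function}. By this we mean $\phi\in\sF\cap C_c(X)$ with $0\le\phi\le1$, $\phi=1$ on $B$, $\phi=0$ off $2B$, and $\sE(\phi)\lesssim\Theta(x,r)$. If $m$ is doubling, replacing $2$ by a larger constant gives an equivalent condition, as one sees by taking maxima over a cover by smaller balls.

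\begin{theorem}[\cite{BBK,GHL,EB}]\label{t:char}
An MMD space with a doubling measure satisfies $\HKE(\Psi)$ if and only if it satisfies $\PI(\Psi)$ and $\capa(\Psi)$.
\end{theorem}

With the cutoff Sobolev inequality in place of $\capa(\Psi)$, this is the characterization in \cite{BBK,GHL}; see \cite[Theorem 4.4]{Mur24}. The stated form is \cite[Theorem 1.1]{EB} when $\Psi(r)=r^\beta$. For general $\Psi$, pass to a metric comparable to $(\Psi\circ d)^{1/\beta}$ with $\beta$ large, and transfer the cutoff Sobolev inequality back by \cite[Lemma 6.2]{Mur24}.

\subsection{John domains and the extension property}

A \emph{domain} is a non-empty connected open set $U\subsetneq X$. We put $\delta(x)=\dist(x,X\setminus U)$ for all $x\in X$.

\begin{definition}
A domain $U$ is a \textbf{John domain} if there is $A\ge1$ such that any $x,y\in U$ are joined by a curve $\gamma$ in $U$ with
\[
\delta(z)\ge A^{-1}\min(d(x,z),d(y,z))\qquad\text{for all }z\in\gamma.
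\]
It is a \textbf{corkscrew domain} if $B_U(x,r)$ contains a ball of radius $cr$ whenever $x\in\ol U$ and $0<r\le\diam U$. It has \textbf{measure density} if $m(B_U(x,r))\ge c\,m(B(x,r))$ for the same $x$ and $r$.
\end{definition}

A domain is \emph{uniform} if the curve $\gamma$ can also be chosen with $\diam\gamma\le A\,d(x,y)$. Uniform and inner uniform domains are John domains.

Let $U$ be a John domain, $x\in U$ and $0<t<\diam(U)/4$. Follow the curve from $x$ to a point at distance more than $2t$, and stop at the first point $x^t$ with $d(x,x^t)=t$. Every point $z$ on this \emph{John arc} satisfies
\begin{equation}\label{e:arc}
d(x,z)\le t,\qquad\delta(z)\ge d(x,z)/A,\qquad\delta(z)\ge\delta(x)/(2A).
\end{equation}
The last bound follows from the second and from $\delta(x)\le\delta(z)+d(x,z)$. In particular $\delta(x^t)\ge t/A$, so John domains are corkscrew domains. If $m$ is doubling, corkscrew domains have measure density. Measure density in turn implies that $m$ is doubling on $\ol U$ and, by Lebesgue differentiation, that $m(\partial U)=0$.

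Let $\sF_{\rm loc}(U)$ be the space of functions that agree with an element of $\sF$ on each relatively compact open subset of $U$. Such a function has an energy measure on $U$. Set
\[
\sE_U(f)=\Gamma(f)(U),\qquad\sF(U)=\{f\in\sF_{\rm loc}(U)\cap L^2(U,m):\sE_U(f)<\infty\}.
\]

\begin{definition}
\begin{enumerate}[(a)]
\item $U$ has the \textbf{scale-invariant extension property} if there is a linear map $E:\sF(U)\to\sF$ with $Ef=f$ on $U$ such that, for all $x\in\ol U$ and $f\in\sF(U)$,
\begin{align}
\Gamma(Ef)(B(x,r))&\le C\,\Gamma(f)(B_U(x,Kr)),&&0<r<c\diam U,\label{e:ext1}\\
\int_{B(x,r)}|Ef|^2\,dm&\le C\int_{B_U(x,Kr)}f^2\,dm,&&0<r\le\infty,\label{e:ext2}\\
\sE(Ef)&\le C\,\sE_U(f)+\frac C{\Psi(\diam U)}\int_Uf^2\,dm.\label{e:ext3}
\end{align}
Here $1/\Psi(\infty)=0$. This is the conclusion of \cite[Theorem 2.7]{Mur24}.
\item $U$ satisfies $\HKE_U(\Psi)$ if $(\sE_U,\sF(U))$ is a strongly local regular Dirichlet form on $L^2(\ol U,m)$ and $(\ol U,d,m,\sE_U,\sF(U))$ satisfies $\HKE(\Psi)$. The associated process is the reflected diffusion.
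\item $U$ satisfies $\PI_U(\Psi)$ if there is $A_U\ge1$ such that, for all $x\in\ol U$, $r>0$ and $f\in\sF(U)$,
\[
\int_{B_U(x,r)}|f-f_{B_U(x,r)}|^2\,dm\lesssim\Psi(r)\,\Gamma(f)(B_U(x,A_Ur)).
\]
\end{enumerate}
\end{definition}

\begin{remark}\label{r:small}
If $m$ is doubling and $U$ has measure density, it suffices to check $\PI_U(\Psi)$ for $r<c\diam U$. Indeed, a bounded $U$ is covered by boundedly many balls $B_U(x_i,c\diam(U)/4)$, and their intersection graph is connected. Comparing the averages on intersecting balls gives $\int_U|f-f_U|^2\,dm\lesssim\Psi(\diam U)\sE_U(f)$. This handles the large radii.
\end{remark}

\subsection{Main results}

Except in Theorem \ref{t:example} and \S\ref{s:example}, we fix an MMD space $(X,d,m,\sE,\sF)$ that has a doubling measure and satisfies $\HKE(\Psi)$.

\begin{theorem}[Extension property]\label{t:extend}
For a John domain $U$, the following are equivalent.
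\begin{enumerate}[(a)]
\item $U$ has the scale-invariant extension property.
\item $U$ satisfies $\HKE_U(\Psi)$.
\item $U$ satisfies $\PI_U(\Psi)$.
\end{enumerate}
\end{theorem}

Uniform domains satisfy (c) by \cite[Theorem 5.3]{Mur24}. Only one of the implications needs the John condition.

\begin{theorem}[Heat kernel estimates]\label{t:hke}
For every domain with measure density, {\rm(a)}$\Rightarrow${\rm(b)}$\Leftrightarrow${\rm(c)}.
\end{theorem}

\begin{theorem}[Energy measure of the boundary]\label{t:boundary}
Suppose that either
\begin{enumerate}[(i)]
\item $U$ is a John domain, or
\item $U$ has measure density and satisfies $\PI_U(\Psi)$.
\end{enumerate}
Then $\Gamma(f)(\partial U)=0$ for every $f\in\sF$.
\end{theorem}

The John condition in Theorem \ref{t:extend} cannot be weakened to measure density, or even to the corkscrew condition.

\begin{theorem}[Heat kernel estimates do not imply extension]\label{t:example}
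There exist a compact MMD space with a doubling measure that satisfies $\HKE(\Psi)$, where $\Psi(r)=r^\beta$ for some $\beta>2$, and a corkscrew domain $U$ in it, with the following properties. The domain satisfies $\PI_U(\Psi)$ and $\HKE_U(\Psi)$, but some $f\in\sF(U)$ is not the restriction of any function in $\sF$.
\end{theorem}

For strongly recurrent diffusions, Theorem \ref{t:extend} becomes geometric. The two conditions in the definition of a uniform domain may then be satisfied by two \emph{different} curves.

\begin{corollary}\label{c:geom}
Suppose that $X$ is geodesic and that, for some $\kappa>0$,
\begin{equation}\label{e:rec}
\Theta(x,R)\lesssim(r/R)^\kappa\,\Theta(x,r)\qquad(x\in X,\ 0<r\le R\le\diam X).
\end{equation}
Then a John domain $U$ satisfies {\rm(a)--(c)} if and only if there is $A'\ge1$ such that any $x,y\in U$ are joined by a curve in $U$ of diameter at most $A'd(x,y)$.
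\end{corollary}

The corollary applies to the Sierpi\'nski gasket and the planar carpet with their geodesic metrics. For example, remove from the carpet a Cantor set of positive length contained in $\{1/3\}\times[0,1/3]$. The resulting domain is John, and short curves can cross the segment through the gaps, so (a)--(c) hold. It is neither uniform nor inner uniform, because the gaps within distance $r$ of a density point have size $o(r)$.

\subsection{Outline of the work}

In \S\ref{s:conv} we use discrete convolutions to prove Theorem \ref{t:hke} and Theorem \ref{t:boundary}(ii). In \S\ref{s:john} we study averages over Whitney balls in a John domain and sum their oscillations over all scales. This gives Theorem \ref{t:extend}, Corollary \ref{c:geom} and Theorem \ref{t:boundary}(i). The example of Theorem \ref{t:example} is built in \S\ref{s:example}, which does not depend on \S\ref{s:john}.

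\section{Heat kernel estimates under measure density}\label{s:conv}

\subsection{Discrete convolutions}

Let $\{y_i\}$ be an $r$-net of $X$ and let $B_i=B(y_i,r)$. There is a partition of unity $\{\psi_i\}\subset\sF\cap C_c(X)$ with $\psi_i\ge0$, $\psi_i=0$ off $2B_i$ and $\sE(\psi_i)\lesssim\Theta(y_i,r)$; see \cite[Lemma 2.5]{Mur20}. Given Borel sets $S_i\subset10B_i$ with $m(S_i)\gtrsim m(B_i)$, define
\[
f_r=\sum_if_{S_i}\psi_i\qquad(f\in L^2(X,m)).
\]
By bounded overlap, the series converges in $\sF$ and $\|f_r\|_2\lesssim\|f\|_2$. Hence $f_r\to f$ in $L^2$ as $r\downarrow0$, since this is clear for $f\in C_c(X)$.

On $B_i$ we have $f_r-f_{S_i}=\sum_j(f_{S_j}-f_{S_i})\psi_j$, where the sum is over the boundedly many $j$ with $d(y_i,y_j)<3r$. If $S_i^*$ is the union of the corresponding sets $S_j$, it follows that
\begin{equation}\label{e:conv}
\Gamma(f_r)(B_i)\lesssim\frac1{\Psi(r)}\inf_{a\in\bR}\int_{S_i^*}|f-a|^2\,dm.
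\end{equation}
The next lemma is a variant of criteria in \cite[Theorem 4.6]{Mur24} and \cite{EB}.

\begin{lemma}\label{l:member}
Let $g\in L^2(X,m)$ and let $\nu$ be a finite Borel measure. Suppose that
\[
\inf_{a\in\bR}\int_{B(x,r)}|g-a|^2\,dm\lesssim\Psi(r)\,\nu(B(x,Kr))
\]
for all $x\in X$ and $0<r<r_0$. Then $g\in\sF$ and $\Gamma(g)\le C\nu$.
\end{lemma}

\begin{proof}
Take $S_i=B_i$. By \eqref{e:conv} and bounded overlap, $\Gamma(g_r)(S)\lesssim\nu([S]_{K'r})$ for all closed $S$ and all small $r$. The case $S=X$ shows that $g\in\sF$. By \eqref{e:lsc}, $\Gamma(g)(S)\lesssim\nu(S)$ for closed $S$, and hence for Borel $S$.
\end{proof}

\subsection{Regularity and the energy of the boundary}

Suppose that $U$ has measure density and satisfies $\PI_U(\Psi)$. For $r<\diam U$, choose
\begin{equation}\label{e:adapted}
S_i=B_U(y_i,10r)\quad\text{if }d(y_i,U)<5r,\qquad S_i=B_i\quad\text{otherwise}.
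\end{equation}
If $B_i$ meets $\ol U$, then $S_i^*\subset B_U(y_i,13r)$. So for $f\in L^2(X,m)$ with $f|_U\in\sF(U)$, \eqref{e:conv} and $\PI_U(\Psi)$ give
\begin{equation}\label{e:inside}
\Gamma(f_r)(S)\lesssim\Gamma(f)(U\cap[S]_{Kr})\qquad\text{for all Borel }S\subset\ol U.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:boundary}(ii)]
Let $f\in\sF$ and use \eqref{e:adapted}. By \eqref{e:conv} and $\PI(\Psi)$ we have $\sE(f_r)\lesssim\sE(f)$. Thus \eqref{e:lsc} and \eqref{e:inside} yield
\[
\Gamma(f)(\partial U)\lesssim\lim_{r\downarrow0}\Gamma(f)(U\cap[\partial U]_{Kr})=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hke}]
(a)$\Rightarrow$(c). Apply $\PI(\Psi)$ to $Ef$, and use \eqref{e:ext1} and Remark \ref{r:small}.

(b)$\Rightarrow$(c). By the Leibniz rule, the energy measure of $f$ for the form $\sE_U$ is $\Gamma(f)(U\cap\cdot)$. So (c) follows from Theorem \ref{t:char} on $\ol U$.

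(c)$\Rightarrow$(b). The form $(\sE_U,\sF(U))$ is Markovian and strongly local. To see that it is closed, let $S\subset U$ be compact. The cutoff Sobolev inequality on $X$ provides $\phi\in\sF$, equal to $1$ near $S$ and compactly supported in $U$, such that $g\mapsto\phi g$ is bounded from $\sF(U)$ to $\sF$. A Cauchy sequence in $\sF(U)$ therefore converges in $L^2$ and locally in energy. By exhausting $U$ with compact sets, it converges in $\sF(U)$.

Extend $f\in\sF(U)$ by zero and use \eqref{e:adapted}. By \eqref{e:inside}, the functions $f_r|_U$ are bounded in $\sF(U)$, so they converge weakly to $f$. Hence the subspace $\sF|_U$ is dense in $\sF(U)$. Since $\sE$ is regular, the restrictions of $\sF\cap C_c(X)$ are dense in both $\sF(U)$ and $C_c(\ol U)$. Thus $\sE_U$ is regular.

By measure density, the restrictions of cutoff functions on $X$ verify $\capa(\Psi)$ on $\ol U$. Theorem \ref{t:char} now gives (b).
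\end{proof}

\section{The extension map on John domains}\label{s:john}

In this section $U$ is a John domain with constant $A$, and $\eps=1/(6A_P)$. For $f\in\sF(U)$ put
\[
\wh f(z)=f_{B(z,\eps\delta(z))}\qquad(z\in U).
\]
If $d(z,z')\le\eps\delta(z)$, both averaging balls lie in $B(z,3\eps\delta(z))$ and have comparable radii. Hence $\PI(\Psi)$ gives
\begin{equation}\label{e:step}
|\wh f(z)-\wh f(z')|^2\lesssim\frac{\Gamma(f)(B(z,\delta(z)/2))}{\Theta(z,\delta(z))}.
\end{equation}

\subsection{Averages over Whitney balls}

The point of the following lemma is that $N$ does not depend on $\tau$.

\begin{lemma}\label{l:few}
For every $M\ge1$ there is $N\in\mathbb N$, and for every $\tau\in(0,1]$ there is $C_{M,\tau}$, such that the following holds. Let $0<t<\diam(U)/4$, let $x\in X$ satisfy $\delta(x)\le Mt$, and let $f\in\sF(U)$. Put
\[
\Omega=B(x,Mt)\cap\{\delta\ge\tau t\},\qquad
\eta^2=C_{M,\tau}\,\frac{\Gamma(f)\big(B(x,4Mt)\cap\{\delta\ge\tau t/(4A)\}\big)}{\Theta(x,t)}.
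\]
Then there is $\Lambda\subset\bR$ with $\#\Lambda\le N$ such that, for all $z\in\Omega$:
\begin{enumerate}[(a)]
\item $|\wh f(z)-\wh f(z')|\le\eta$ whenever $d(z,z')\le\eps\delta(z)$;
\item $|\wh f(z)-\wh f(z^s)|\le\eta$ for $0<s\le t$;
\item $\dist(\wh f(z),\Lambda)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega'=B(x,(M+1)t)\cap\{\delta\ge\tau t/(2A)\}$. For $z\in\Omega'$ we have $\delta(z)\le(2M+1)t$. Hence $B(z,\delta(z)/2)$ lies in the set appearing in the definition of $\eta$. Also $\Theta(z,\delta(z))\asymp\Theta(x,t)$, with constants depending on $M$ and $\tau$. By \eqref{e:step}, (a) therefore holds on $\Omega'$, and with any prescribed fraction of $\eta$ on the right, once $C_{M,\tau}$ is large.

By \eqref{e:arc}, the John arc from $z\in\Omega$ to $z^s$ lies in $\Omega'$. An $\eps\tau t/(4A)$-net of the arc has a number of points bounded in terms of $M$ and $\tau$. Since the arc is connected, its endpoints are joined through distinct points of this net by steps of length at most $\eps\tau t/(2A)$. This proves (b).

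Finally, $z^t$ belongs to $B(x,(M+1)t)\cap\{\delta\ge t/A\}\subset\Omega'$. An $\eps t/A$-net of this set has at most $N$ points, where $N$ is independent of $\tau$. Let $\Lambda$ be the set of values of $\wh f$ on this net. Then (c) follows from the previous two estimates.
\end{proof}

\subsection{Summing oscillations over all scales}

Fix $f\in\sF(U)$, and let $t_k=2^{-k}$ and $L=8/\eps$. For $x\in X$ define
\[
Z(x,t)=B(x,10t)\cap\{\delta\ge t/A\},\qquad
D(x,t)=\sup_{z,z'\in Z(x,t)}|\wh f(z)-\wh f(z')|,
\]
with $\sup\emptyset=0$. The function $D(\cdot,t)$ is lower semicontinuous. Consider the measures
\[
\mu_k(dx)=\frac{D(x,t_k)^2}{\Psi(t_k)}\,\one_{\{\delta(x)\le Lt_k\}}\,m(dx).
\]

\begin{proposition}\label{p:square}
Suppose that $U$ satisfies $\PI_U(\Psi)$. If $x_0\in X$ and $t_l<\diam(U)/4$, then
\[
\sum_{k\ge l}\mu_k(B(x_0,t_l))\lesssim\Gamma(f)(B_U(x_0,Kt_l)).
\]
\end{proposition}

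\begin{proof}
By doubling and Fubini's theorem, every Borel measure $\nu$ satisfies
\begin{equation}\label{e:fubini}
\int_S\frac{\nu(B(x,Kt))}{m(B(x,t))}\,m(dx)\le C_K\,\nu([S]_{Kt}).
\end{equation}
If $\delta(x)\le Lt$, the averaging balls of the points of $Z(x,t)$ have radii comparable to $t$. So $\PI_U(\Psi)$ gives $D(x,t)^2\Theta(x,t)\lesssim\Gamma(f)(B_U(x,Kt))$, and hence
\begin{equation}\label{e:single}
\mu_k(S)\lesssim\Gamma(f)(U\cap[S]_{Kt_k}).
\end{equation}

We claim the following improvement. For all large $n$, if $t=t_k<\diam(U)/4$ and $\delta(x)\le Lt$, then
\begin{equation}\label{e:gain}
D(x,t)^2\Theta(x,t)\le C_n\Gamma(f)\big(B(x,Kt)\cap\{c_nt\le\delta\le Kt\}\big)
+\frac C{n^2}\sum_{j=n+1}^{2n}\mu_{k+j}(B(x,Kt)),
\end{equation}
where $c_n>0$, and $C$ and $K$ do not depend on $n$.

\smallskip\noindent\textbf{Step 1: a gap in the values.}
Assume $D=D(x,t)>0$. Put $M_0=21A_U+10$, and apply Lemma \ref{l:few} with $M=\max(L,M_0+8)$ and $\tau=2^{-2n}/A$. Note that $Z(x,t)\subset\Omega$. Let $g=D/(2N+2)$. If $\eta\ge g/2$, the first term on the right of \eqref{e:gain} suffices. So assume $\eta<g/2$.

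Choose $\theta$ between the infimum and the supremum of $\wh f$ on $Z(x,t)$, at distance at least $g$ from both of them and from $\Lambda$. Set
\[
H=\{z\in\Omega:\wh f(z)>\theta\},\qquad H'=\Omega\setminus H.
\]
Both sets meet $Z(x,t)$. By Lemma \ref{l:few}(c), $|\wh f-\theta|>g/2$ on $\Omega$. Together with part (a) of the lemma, this gives
\begin{equation}\label{e:gap}
\wh f(z)-\wh f(z')>g,\qquad d(z,z')>\eps\max(\delta(z),\delta(z'))\qquad(z\in H,\ z'\in H').
\end{equation}
By part (b), if $z\in H$, $s\le t$ and $z^s\in\Omega$, then $z^s\in H$.

\smallskip\noindent\textbf{Step 2: a cutoff function for $H$ at each scale.}
Let $n<j\le2n$ and $s=t_{k+j}$. Take an $s$-net $\{y_i\}$ of $H$ and cutoff functions $\phi_i$ for the balls $B(y_i,3s)$. The function $w_j=\max_i\phi_i$ equals $1$ where $d(\cdot,H)<2s$ and vanishes where $d(\cdot,H)\ge6s$. Hence $\Gamma(w_j)$ is carried by
\[
R_j=\{2s\le d(\cdot,H)\le6s\}.
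\]
Let $I$ be the set of $i$ for which some $y\in R_j\cap B_U(x,M_0t)$ satisfies $d(y,y_i)\le6s$. Then
\[
\Gamma(w_j)(B_U(x,M_0t))\le\sum_{i\in I}\sE(\phi_i)\lesssim\sum_{i\in I}\Theta(y_i,s).
\]

Fix $i\in I$ and such a point $y$. Both $y^s$ and $y_i^s$ lie in $\Omega$. We have $y_i^s\in H$ by Step 1, while $y^s\in H'$ because $d(y,H)\ge2s$. Since $d(y_i,y^s)\le7s$, \eqref{e:gap} gives $\delta(y_i)<7s/\eps$. Thus every $x'\in B(y_i,s/2)$ satisfies $\delta(x')\le Ls$. Moreover $y^s,y_i^s\in Z(x',s)$, so $D(x',s)\ge g$. Consequently
\[
\Theta(y_i,s)\lesssim D^{-2}\mu_{k+j}(B(y_i,s/2)).
\]
These balls are disjoint and lie in $B(x,Mt)$. Therefore
\begin{equation}\label{e:wj}
\Gamma(w_j)(B_U(x,M_0t))\lesssim D^{-2}\mu_{k+j}(B(x,Mt)),
\end{equation}
with a constant independent of $n$.

\smallskip\noindent\textbf{Step 3: the series law.}
Let $w=\frac1n\sum_{j=n+1}^{2n}w_j$. No point belongs to more than two of the sets $R_j$, so
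\[
\Gamma(w)\le\frac2{n^2}\sum_{j=n+1}^{2n}\Gamma(w_j).
\]
Choose $z\in H\cap Z(x,t)$ and $z'\in H'\cap Z(x,t)$, and put $r=\eps t/(2A)$. The ball $B(z,r)$ lies in $\Omega$, so by \eqref{e:gap} it lies in $H$. Also $d(z',H)\ge2r$. Thus $w=1$ on $B(z,r)$, and $w=0$ on $B(z',r)$ as soon as $6\cdot2^{-n}\le\eps/(2A)$. Both balls are contained in $B_U(z,21t)$. Applying $\PI_U(\Psi)$ there gives
\[
\Theta(x,t)\lesssim\Gamma(w)(B_U(x,M_0t)).
\]
With \eqref{e:wj}, this proves \eqref{e:gain}.

\smallskip\noindent\textbf{Step 4: absorption.}
With $K$ as in \eqref{e:gain}, let $Q_k=B(x_0,t_l+2K(t_l-t_k))$ for $k\ge l$. Then
\[
B(x_0,t_l)\subset Q_k\subset[Q_k]_{Kt_k}\subset Q_{k+1}\subset Q:=B(x_0,(2K+1)t_l).
\]
Put $a_k=\mu_k(Q_k)$. Divide \eqref{e:gain} by $m(B(x,t_k))$ and integrate over $Q_k\cap\{\delta\le Lt_k\}$. By \eqref{e:fubini},
\[
a_k\le C_n'\Gamma(f)\big(Q\cap\{c_nt_k\le\delta\le Kt_k\}\big)+\frac{C'}{n^2}\sum_{j=n+1}^{2n}a_{k+j}.
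\]
The layers in the first term lie in $U$, and their overlap is bounded in terms of $n$. Hence, for every $p\ge l$,
\[
\sum_{k=l}^pa_k\le C_n''\,\Gamma(f)(U\cap Q)+\frac{C'}n\sum_{k=l}^{p+2n}a_k.
\]
By \eqref{e:single}, $a_k\lesssim\Gamma(f)(B_U(x_0,K't_l))<\infty$ for each $k$. Use this for the last $2n$ terms, fix a large $n\ge2C'$, and absorb the other terms into the left side. Letting $p\to\infty$ completes the proof.
\end{proof}

\subsection{The extension map and its boundedness}

\begin{proof}[Proof of Theorem \ref{t:extend}]
By Theorem \ref{t:hke}, only (c)$\Rightarrow$(a) remains.

Let $V=X\setminus\ol U$. By \cite[Proposition 3.2 and Lemma 4.5]{Mur24}, for a fixed small $\sigma\le1/500$ there is a Whitney cover of $V$ of the following kind. It consists of disjoint balls $B_i=B(x_i,\sigma\rho_i)$, where $\rho_i=d(x_i,U)$. The balls $3B_i$ cover $V$, and each $6B_i$ meets boundedly many of the $6B_j$. There is a partition of unity $\{\psi_i\}\subset\sF\cap C_c(X)$ of $V$ with $\psi_i\ge0$, $\psi_i=0$ off $6B_i$ and $\sE(\psi_i)\lesssim\Theta(x_i,\rho_i)$. If $V=\emptyset$, the family is empty.

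Put $R=\diam(U)/100$. If $\rho_i<R$, choose $y\in B_U(x_i,2\rho_i)$ and let $z_i=y^{\rho_i}$. Then
\begin{equation}\label{e:reflect}
d(x_i,z_i)<3\rho_i,\qquad\rho_i/A\le\delta(z_i)\le3\rho_i.
\end{equation}
Define
\[
Ef=f\one_U+\sum_{i:\,\rho_i<R}\wh f(z_i)\psi_i.
\]

\smallskip\noindent\textbf{The $L^2$ bound.}
Let $B_i'=B(z_i,\eps\delta(z_i))$. If $w\in B_i'$, then $\rho_i\asymp\delta(w)$ and $d(w,x_i)\lesssim\delta(w)$ by \eqref{e:reflect}. Since the $B_i$ are disjoint, the $B_i'$ have bounded overlap. Also
\begin{equation}\label{e:coef}
\wh f(z_i)^2\,m(6B_i)\lesssim\int_{B_i'}f^2\,dm.
\end{equation}
If $x\in\ol U$ and $6B_i$ meets $B(x,r)$, then $\rho_i\le2r$ and $B_i'\subset B_U(x,Kr)$. This proves \eqref{e:ext2}.

If $r\le R/4$, all these indices satisfy $\rho_i<R$, and so $E$ reproduces constants almost everywhere on $B(x,r)$. The same argument applied to $f-a$, followed by $\PI_U(\Psi)$, gives
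\begin{equation}\label{e:extPI}
\inf_{a\in\bR}\int_{B(x,r)}|Ef-a|^2\,dm\lesssim\Psi(r)\,\Gamma(f)(B_U(x,Kr))\qquad(x\in\ol U,\ r\le R/4).
\end{equation}

\smallskip\noindent\textbf{The energy on $V$.}
The sum defining $Ef$ is locally finite on $V$, so $Ef\in\sF_{\rm loc}(V)$. Suppose that $\rho_i<R/2$, and choose $k=k(i)$ with $t_k\le0.9\rho_i<2t_k$. If $6B_j$ meets $3B_i$, then $|\rho_j-\rho_i|\le d(x_i,x_j)\le\rho_i/50$. By \eqref{e:reflect}, $z_j\in Z(x,t_k)$ for every $x\in B_i$. Since $\delta=0$ on $B_i$, we get
\[
\Gamma(Ef)(3B_i)\lesssim\Theta(x_i,\rho_i)\max_{j:\,6B_j\cap3B_i\ne\emptyset}|\wh f(z_j)-\wh f(z_i)|^2\lesssim\mu_{k(i)}(B_i).
\]
Let $x\in\ol U$ and $r\le R/4$, and choose $l$ with $2r\le t_l<4r$. If $3B_i$ meets $B(x,r)$, then $\rho_i<R/2$, $B_i\subset B(x,t_l)$ and $k(i)\ge l$. Since the $B_i$ are disjoint, Proposition \ref{p:square} gives
\begin{equation}\label{e:Vloc}
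\Gamma(Ef)(V\cap B(x,r))\lesssim\Gamma(f)(B_U(x,Kr)).
\end{equation}
It follows that
\begin{equation}\label{e:Vglob}
\Gamma(Ef)(V)\lesssim\sE_U(f)+\frac1{\Psi(\diam U)}\int_Uf^2\,dm.
\end{equation}
Indeed, for unbounded $U$ let $r\to\infty$. For bounded $U$, cover $[U]_{R/8}$ by boundedly many balls of radius $R/4$ centered in $U$, and use \eqref{e:Vloc}. Outside $[U]_{R/8}$, only the boundedly many indices with $R/10<\rho_i<R$ contribute. These are estimated by \eqref{e:coef} and the bound on $\sE(\psi_i)$.

\smallskip\noindent\textbf{Conclusion.}
Let $\nu$ be the finite measure that equals $\Gamma(f)$ on $U$, equals $\Gamma(Ef)$ on $V$, and vanishes on $\partial U$. Then $Ef$ and $\nu$ satisfy the hypothesis of Lemma \ref{l:member}. If $B(x,2A_Pr)\subset V$, this follows from $\PI(\Psi)$. Otherwise $B(x,r)\subset B(x',3A_Pr)$ for some $x'\in\ol U$, and it follows from \eqref{e:extPI}. Hence $Ef\in\sF$ and $\Gamma(Ef)\le C\nu$. Now \eqref{e:Vloc} and \eqref{e:Vglob} give \eqref{e:ext1} and \eqref{e:ext3}.
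\end{proof}

\begin{proof}[Proof of Corollary \ref{c:geom}]
Assume $\PI_U(\Psi)$. Let $x\ne y$ be points of $U$ and put $t=d(x,y)$. The components of $B_U(x,8A_Ut)$ are open and path connected. Let $O$ be the one containing $x$, and let $\phi$ be a cutoff function for $B(x,2A_Ut)$. Then $\phi\one_O\in\sF(U)$ has no energy on $B_U(x,2A_Ut)$. It is therefore constant on $B_U(x,2t)$, and so $y\in O$.

Conversely, assume the curve condition and let $f\in\sF(U)$. By \eqref{e:rec} and $\PI(\Psi)$ on a telescoping sequence of balls, $f$ has a continuous version on $U$. Moreover, the square of its oscillation on $B(z,\eps\delta(z))$ is bounded by a constant times the right side of \eqref{e:step}. Let $x\in U$ and $t<\diam(U)/4$ satisfy $\delta(x)\le2A_Pt$, and put
\[
a^2=\Gamma(f)(B_U(x,Kt))/\Theta(x,t)
\]
with $K$ large.

Consider the John arc from a point $y\in B_U(x,t)$ to $y^t$; on it $\delta\lesssim t$. By \eqref{e:arc}, the part where $2^{-j-1}t<\delta\le2^{-j}t$ is covered by boundedly many balls $B(z,\eps\delta(z))$ centered in that part. On each of them $f$ oscillates by at most $C2^{-j\kappa/2}a$. The image of the arc under $f$ is an interval, so $|f(y)-f(y^t)|\lesssim a$. The points $y^t$ lie in boundedly many balls $B(z,\eps\delta(z))$ with $\delta(z)\asymp t$. Hence $f(B_U(x,t))$ is covered by boundedly many intervals of length $Ca$.

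If $y\in B_U(x,t/A')$, then $x$ and $y$ are joined by a curve in $B_U(x,t)$. Its image under $f$ is an interval, and so $|f(x)-f(y)|\lesssim a$. This gives the Poincar\'e inequality on $B_U(x,t/A')$. When $\delta(x)>2A_Pt$, it follows from $\PI(\Psi)$. Balls centered on $\partial U$ are contained in comparable balls centered in $U$, and Remark \ref{r:small} completes the proof.
\end{proof}

\subsection{Energy measure on the boundary of a John domain}

Here we do not assume $\PI_U(\Psi)$. For a ball $B$, let $\sF_0(B)$ be the closure of $\sF\cap C_c(B)$ in $\sF$. A function $h\in\sF$ is \emph{harmonic} in $B$ if $\sE(h,u)=0$ for all $u\in\sF_0(B)$.

We need two standard consequences of $\HKE(\Psi)$. They follow from the Faber--Krahn, mean value and elliptic Harnack inequalities \cite[Sections 5--7]{GHL}, together with $\PI(\Psi)$. There are $K\ge12$ and $\gamma>0$ such that the following hold for $B^*=B(x,Kt)$, for all $x$ and all small $t$.
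\begin{itemize}
\item Every $u\in\sF_0(B^*)$ satisfies $\|u\|_2^2\lesssim\Psi(t)\sE(u)$.
\item Every bounded $h\in\sF$ that is harmonic in $B^*$ has a version with
\begin{equation}\label{e:holder}
|h(y)-h(z)|\lesssim\Big(\frac{d(y,z)}t\Big)^\gamma\omega\quad\text{for }y,z\in B(x,4t),\qquad\text{where }\omega^2=\frac{\Gamma(h)(B^*)}{\Theta(x,t)}.
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:boundary}(i)]
Fix $\lambda\in(0,1)$. Let $x\in\partial U$ and $B=B(x,t)$ with $t$ small, and let $h$ be as above. We first show that
\begin{equation}\label{e:harm}
\Gamma(h)(B\cap\partial U)\le C\lambda^\gamma\,\Gamma(h)(B^*)+C_\lambda\,\Gamma(h)(B^*\cap U),
\end{equation}
with $C$ independent of $\lambda$. We may assume $\omega>0$.

Apply Lemma \ref{l:few} to $h$ with $M=3$ and $\tau=\lambda/A$. For $\xi\in B\cap\partial U$, choose $y\in B_U(\xi,\lambda t)$ and let $z=y^{\lambda t}$. Then $z\in\Omega$, and its averaging ball lies in $B(\xi,3\lambda t)$. By \eqref{e:holder},
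\[
\dist(h(\xi),\Lambda)\le b:=C\lambda^\gamma\omega+\eta.
\]
Choose $\chi\in C^1(\bR)$ with $\chi(0)=0$, $0\le\chi'\le1$ and $|\chi|\le4Nb$, such that $\chi'=1$ within distance $b$ of $\Lambda$. Let $\phi$ be a cutoff function for $B$. Since $\sE(h,\phi\chi(h))=0$, the Leibniz and chain rules give
\[
\Gamma(h)(B\cap\partial U)\le\int\phi\,\chi'(h)\,d\Gamma(h)=-\int\chi(h)\,d\Gamma(h,\phi)
\le4Nb\,\big(\Gamma(h)(B^*)\,\sE(\phi)\big)^{1/2}\lesssim b\,\omega\,\Theta(x,t).
\]
As $\eta\omega\le\lambda^\gamma\omega^2+\lambda^{-\gamma}\eta^2$, this proves \eqref{e:harm}.

The bounded functions in the domain of the generator $\sL$ are dense in $\sF$, so it suffices to treat such an $f$. Let $h$ minimize $\sE$ on $f+\sF_0(B^*)$. Then $h$ is bounded and harmonic in $B^*$, and $\sE(f-h)=-\int(\sL f)(f-h)\,dm$. The first fact above gives
\[
\sE(f-h)\lesssim\Psi(t)\int_{B^*}|\sL f|^2\,dm.
\]
Use this to replace $h$ by $f$ in \eqref{e:harm}, and sum over $x$ in a $t$-net of $\partial U$. We obtain
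\[
\Gamma(f)(\partial U)\le C\lambda^\gamma\sE(f)+C_\lambda\Gamma(f)(U\cap[\partial U]_{Kt})+C_\lambda\Psi(t)\|\sL f\|_2^2.
\]
Let $t\downarrow0$, and then $\lambda\downarrow0$.
\end{proof}

\section{Heat kernel estimates without the extension property}\label{s:example}

The domain in Theorem \ref{t:example} will be an electrical network, and its complement will consist of extra wires, called handles. The handles must change capacities by at most a bounded factor. Yet for some functions they must carry far more energy than the network does. We first construct finite networks of this kind.

\subsection{Towers of graphs}

An \emph{edge of generation $k$} is a segment of length $4^{-k}$ and resistance $3^{-k}$. A graph made of such edges carries its path metric and the energy $\sE(u)=3^k\sum_{xy}|u(x)-u(y)|^2$, where the sum is over its edges.

The \emph{standard refinement} of an edge $ab$ consists of seven edges of the next generation:
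\[
ap,\quad po,\quad oq,\quad qb,\qquad po',\quad o'q,\qquad o'o''.
\]
This is the diamond graph of \cite{LP} with one pendant edge $o'o''$, which we call \emph{spare}. We call the path $apoqb$ the \emph{spine}, and $o$ its \emph{center}. The harmonic extension of $u(a)=0$, $u(b)=1$ takes the values $\frac13,\frac12,\frac23$ at $p,o,q$. So standard refinement preserves resistance, and the spine carries the fraction $5/6$ of the energy.

\begin{definition}\label{d:tower}
A \emph{tower} of height $n$ consists of finite connected graphs $G_0,\dots,G_n$, continuous maps $\pi:G_{k+1}\to G_k$, a set of edges declared spare, and a finite set of \emph{handles}. The edges of $G_k$ have generation $k$. A handle $h$ consists of an edge $e(h)$ of some generation $k(h)<n$ and two vertices $x_h,y_h$ of $G_n$, its \emph{ends}. We require (T1)--(T5) below.
\begin{enumerate}
\item[(T1)] $G_0$ is a single edge. Its endpoints, the \emph{terminals}, have degree one in every $G_k$, and all degrees are at most $6$. Each vertex of $G_k$ is a vertex of $G_{k+1}$ and is fixed by $\pi$. Each edge of $G_{k+1}$ is mapped either isometrically onto one of the four quarters of an edge $e$ of $G_k$, or to the midpoint of $e$; it is then a \emph{child} of $e$. Every point of a child is within distance $4\cdot4^{-k}$ of an endpoint of $e$. The endpoints of $e$ are joined by a path of four children.
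\end{enumerate}
The composition $\pi_k:G_n\to G_k$ is thus $1$-Lipschitz, and vertices of $G_k$ have the same distances in $G_k$ and in $G_n$. We say that $x$ \emph{lies over} $\pi_k(x)$. The \emph{cell} $[e]$ is the union of the descendants of $e$ in $G_n$, where an edge counts as its own descendant. The \emph{core} is the union of the edges of $G_n$ that do not descend from a spare edge. Put
\[
\sH(u)=\sum_h3^{k(h)}|u(x_h)-u(y_h)|^2.
\]
Let $\sE_e$ be the energy on $[e]$, and let $\sH_e$ be the part of $\sH$ coming from handles for which $e(h)$ descends from $e$.
\begin{enumerate}
\item[(T2)] Each edge of generation at most $n-2$ has a spare child or grandchild. The core is connected and contains the terminals and the ends of all handles.
\item[(T3)] The ends of $h$ lie over points of $e(h)$ at distance more than $4^{-k(h)}/10$ from its endpoints. If $h'\ne h$ and $k(h')\le k(h)$, the ends of $h'$ are at distance more than $4^{-k(h)}/10$ from those of $h$.
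\item[(T4)] For each edge $e=ab$ of generation $k$, the resistance between $a$ and $b$ within $[e]$ is at most $2\cdot3^{-k}$.
\item[(T5)] For each such $e$ there is a function $u_e$ on the vertices of $[e]$, equal to $0$ over $a$ and to $1$ over $b$, with $\sE_e(u_e)+\sH_e(u_e)<10^4\cdot3^k$.
\end{enumerate}
The \emph{gain} of the tower is the maximum of $\sH(u)/\sE(u)$ over non-constant functions on the vertices of $G_n$.
\end{definition}

A tower can be \emph{placed on} an edge of generation $j$ by raising all its generations by $j$. This multiplies both $\sE$ and $\sH$ by $3^j$.

\subsection{Doubling the gain}

\begin{proposition}\label{p:gain}
There are towers of arbitrarily large gain.
\end{proposition}

The idea is to hang a tower of gain $\Lambda$ from the middle of an edge. Two thin ladders carry a faint signal from that edge to the ends of the handles, where it imitates $\alpha$ times the extremal function. The signal produces handle energy about $\alpha^2\Lambda$, but it can be cancelled at a cost of about $\alpha^2$. Repeating the construction $3/\alpha^2$ times therefore doubles the gain, at a cost that does not depend on $\Lambda$.

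\begin{proof}
One standard refinement, with a single handle of generation $0$ whose ends are $p$ and $q$, is a tower of positive gain. So let $T$ be a tower of height $n$ and gain $\Lambda>0$. We construct a tower of gain at least $2\Lambda$. Below, $N$ is a large integer, and $o(1)$ refers to $N\to\infty$ with $T$ fixed.

\smallskip\noindent\textbf{Step 1: the ladders.}
Let $G_1$ be the standard refinement of the edge $G_0$, with one more pendant edge $e_*$ attached at the center $o$. This edge is not spare. Place $T$ on $e_*$, and refine all other edges in the standard way up to generation $n+1$. Then refine every edge in the standard way up to generation $M=n+1+N$. In each of these graphs, let $J$ be the union of the descendants of $e_*$.

In generation $n+1$, choose a closed walk from $o$ that traverses each edge of the core of $T$ exactly twice. Replacing edges by their spines $N$ times gives a walk $o=w_0,w_1,\dots,w_\ell$ in $G_M$. Let $a^+$ and $a^-$ be the two neighbors of $o$ in $G_M$ outside $J$. We form $G_{M+1}$ as follows.
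\begin{itemize}
\item Subdivide each of the two edges $a^\pm o$ into four edges in series. Refine every other edge in the standard way.
\item For each sign, add a new path starting at $a^\pm$, called a \emph{rail}. It is a copy of the walk $a^\pm,w_0,w_1,\dots,w_\ell$, with four edges per step, stopped halfway through the last step. The map $\pi$ sends the rail onto this walk.
\item For $2\le i\le\ell$, call the center of the refinement of $w_{i-1}w_i$ a \emph{hub}. For each rail, join the middle vertex of its copy of the step $w_{i-1}w_i$ to this hub by a new path, called a \emph{spoke}. The spoke has three edges if $i<\ell$, and two if $i=\ell$. The map $\pi$ sends it to the midpoint of $w_{i-1}w_i$.
\end{itemize}

Consider one rail with its spokes, and ground all hubs. Measure resistance in units of $3^{-M-1}$. At the top of any spoke, the resistance of that spoke together with the part of the ladder beyond it is $2$. This follows by backward induction from $\frac13+\frac1{4+2}=\frac12$. The first spoke is ten edges from $a^\pm$, so the ladder has resistance $12$. Since
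\begin{equation}\label{e:match}
\tfrac1{12}+\tfrac14=\tfrac13,
\end{equation}
the ladder and the subdivided edge together have exactly the conductance of the original edge $a^\pm o$.

Let $u$ be harmonic on $G_M$ with terminal values $0$ and $1$. Then $\sE(u)=1$ and $u=\frac12$ on $J$. With suitable labels, $u(a^\pm)=\frac12\pm s$ for some $s>0$. Extend $u$ harmonically to the standard refinements and linearly to the two subdivided edges. On the ladders put $u=\frac12\pm sv$, where $v$ is the potential of the grounded ladder with value $1$ at its starting point. The currents from the two ladders cancel at every hub. By \eqref{e:match}, $u$ is therefore harmonic on $G_{M+1}$ away from the terminals, and still
\begin{equation}\label{e:one}
\sE(u)=1.
\end{equation}
Also $v>0$ at the top of every spoke. So along the two spokes of any step, $u-\frac12$ sweeps out a neighborhood of $0$.

We shall also extend functions in a second way. The \emph{lift} $\wt g$ of a function $g$ is harmonic in all further standard refinements and linear on the two subdivided edges. On each rail it copies the values along the corresponding spines and subdivided edge, and on each spoke it is constant. There are at most four rail segments over any edge. So for a function $g$ on $G_M$, the ladders carry at most $4\sE(g)$ of the energy of $\wt g$. If $g$ is given in generation $n+1$, the part of the ladders over $J$ carries at most
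\begin{equation}\label{e:thin}
4(5/6)^N\sE(g).
\end{equation}
The same bounds hold within any cell.

\smallskip\noindent\textbf{Step 2: moving the ends of the handles.}
Choose $\varphi$ on $J$ in generation $n+1$ with $\varphi(o)=0$, $\sE(\varphi)=1$ and $\sH(\varphi)=\Lambda$. Extend it by zero outside $J$.

Each end $x$ of a handle lies on the walk and differs from $o$. Select a step $w_{i-1}w_i$ with $i\ge2$ and $w_{i-1}=x$. Choose $\alpha\in(0,\frac12)$ so small that, for every end $x$, the number $\alpha\varphi(x)$ lies in the range of $u-\frac12$ along the two spokes of the selected step.

Now perform further standard refinements of all edges, at least once, and extend $u$ harmonically. The increments of $u$ along the iterated spines of the spokes tend to zero. After finitely many refinements we can therefore find, for each end $x$, a vertex $x'$ on the iterated spines of the selected spokes with
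\[
|u(x')-\tfrac12-\alpha\varphi(x)|\le\alpha/N.
\]
Move the end from $x$ to $x'$. Call the resulting sequence of graphs, with these handles, $W$.

We have $d(x,x')=o(1)$. For each fixed function $g$ in generation $n+1$, the value $\wt g(x')$ is the value at the selected hub, which is $g(x)+o(1)$. Hence $\sH(u)=\alpha^2(\Lambda+o(1))$ and $\sH(u-\alpha\wt\varphi)=\alpha^2o(1)$. Since $u$ is harmonic and $\wt\varphi$ vanishes at the terminals, \eqref{e:one} and \eqref{e:thin} give $\sE(u-\alpha\wt\varphi)=1+\alpha^2(1+o(1))$. Thus, for large $N$,
\begin{equation}\label{e:W}
\sH(u)\ge\tfrac23\alpha^2\Lambda,\qquad(\sE+\sH)(u-\alpha\wt\varphi)\le1+2\alpha^2.
\end{equation}

\smallskip\noindent\textbf{Step 3: iteration.}
Call an edge of the last generation of $W$ \emph{active} if $u$ is not constant on it. Active edges belong to the core, and those that descend from $e_*$ all descend from the ladders.

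Let $W_0$ be a single edge. Obtain $W_{i+1}$ from $W$ by placing $W_i$ on every active edge, and refining the other edges in the standard way to the same height. By \eqref{e:one}, every $W_i$ has resistance $1$ between its terminals.

Let $u_i$ be the harmonic function on $W_i$ with terminal values $0$ and $1$. Then $u_{i+1}$ equals $u$ on the vertices of $W$, and is an affine image of $u_i$ on each copy of $W_i$. The active edges carry all the energy of $u$, so $\sH(u_{i+1})=\sH(u)+\sH(u_i)$. For $I=\lceil3/\alpha^2\rceil$, \eqref{e:W} gives
\[
\sE(u_I)=1,\qquad\sH(u_I)=I\,\sH(u)\ge2\Lambda.
\]

Use $u-\alpha\wt\varphi$ in place of $u$ in the same recursion, with harmonic extension on the inactive edges. This gives a function on $W_i$ with terminal values $0$ and $1$ and
\begin{equation}\label{e:cost}
\sE+\sH\le(1+2\alpha^2)^i<10^3\qquad(i\le I).
\end{equation}
Consequently, any function on $W$ extends to $W_i$, for $1\le i\le I$, in such a way that $\sE+\sH$ increases by at most $10^3$ times its energy on the active edges.

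\smallskip\noindent\textbf{Step 4: $W_I$ is a tower.}
Conditions (T1) and (T2) follow from the construction. Note that hubs are new vertices of degree at most $6$, and that $a^\pm$ have degree $4$. Note also that every ladder point over an edge $e$ of $G_M$ is within twelve edges of an endpoint of $e$.

For handles in the same copy of $W$, the strict inequalities in (T3) are inherited from $T$ when $N$ is large. Suppose that $h$ and $h'$ belong to different copies and that $k(h')\le k(h)$. Let $e$ be the edge on which the copy containing $h$ is placed. The ends of $h'$ are either vertices in the generation of $e$, or lie over the interior of another edge of that generation. So they do not lie over the interior of $e(h)$. Now (T3) follows, because $\pi_{k(h)}$ is $1$-Lipschitz.

Conditions (T4) and (T5) are immediate for an edge whose descendants undergo only standard refinements. Any other edge $e$ belongs to a copy of $W$. After rescaling, let $k$ be its generation in $W$.

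Placing $W_i$ on an edge does not change its resistance. Adding ladders does not increase resistances, and the two subdivisions increase them by a factor of at most $4/3$. The subdivided edges are outside $J$. This gives (T4), which is inherited from $T$ when $e$ is an edge of $T$.

For (T5) there are three cases.
\begin{itemize}
\item If $k=0$, use \eqref{e:cost}.
\item If $e$ is an edge of $T$, lift the function $u_e$ given by $T$, and extend it as in Step 3. The lift has the required values over the endpoints of $e$. Moving the ends changes $\sH_e$ by $o(1)$. By \eqref{e:thin}, the ladders, and hence the active edges, carry energy $o(1)$. So the strict inequality in (T5) persists for large $N$, simultaneously for the finitely many edges of $T$.
\item In the remaining cases, no handle of this copy of $W$ is counted in $\sH_e$. Extend the endpoint values $0$ and $1$ harmonically, taking the lift if $k\le M$. The energy in $W$ is at most $5\cdot3^k$. By Step 3, we get $\sE_e+\sH_e<10^4\cdot3^k$.\qedhere
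\end{itemize}
\end{proof}

\subsection{The space and the domain}

For $j\ge1$, place a tower of gain at least $4^j$ on an edge of generation $j$. Let $Y_j$ be its last graph, of generation $n_j$. Give $Y_j$ the metric $\varrho$ obtained by composing its path metric with the increasing concave function
\[
s\mapsto\min\big(s^{\log3/\log4},\,(4/3)^{n_j}s\big).
\]
For $k\le n_j$, path distance $4^{-k}$ becomes $\varrho$-distance $3^{-k}$. Each edge of $Y_j$ becomes an interval whose length is its resistance. By (T1), a cell of generation $k$ has diameter at most $C3^{-k}$.

For each handle $h$, attach an interval $I_h$ of length $C_03^{-k(h)}$ between its ends. Here $C_0\ge2$ is an absolute constant, large enough that this length is at least $\varrho(x_h,y_h)$. Call the result $X_j$. Join $X_1,X_2,\dots$ in a chain at their terminals, and add a limit point $x_\infty$. With the glued metric, still denoted by $\varrho$, this is a compact connected space $X$.

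Let $U$ be the complement in $X$ of $x_\infty$ and of the closed middle thirds of all the $I_h$. It is a domain. Let $\sF$ consist of the continuous functions on $X$ that are absolutely continuous on every edge and every $I_h$, and satisfy
\[
\sE(f):=\int_X|f'|^2\,ds<\infty.
\]
Here $ds$ is the length measure for $\varrho$.

\begin{lemma}\label{l:space}
The following hold for the metric $\varrho$.
\begin{enumerate}[(a)]
\item $X$ is a doubling metric space and $U$ is a corkscrew domain.
\item Let $Z=X$ or $Z=U$. If $f$ is continuous on $Z$ and absolutely continuous along its edges and intervals, then
\[
|f(x)-f(y)|^2\lesssim\varrho(x,y)\int_{Z\cap B(x,C\varrho(x,y))}|f'|^2\,ds\qquad(x,y\in Z).
\]
\item For every $x\in X$ and $r>0$ there is $\phi\in\sF$ with $0\le\phi\le1$, $\phi=1$ on $B(x,r)$, $\phi=0$ off $B(x,Cr)$, and $\sE(\phi)\lesssim1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
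We first work in one piece $X_j$, with constants independent of $j$. At scales $r\lesssim3^{-n_j}$ it is a metric graph of bounded degree whose edges have length $\gtrsim r$, and all three statements are elementary. Its diameter is comparable to $3^{-j}$. So it suffices to consider scales $r$ with $3^{-k-1}<r\le3^{-k}$ and $j\le k\le n_j$.

(a) By (T1), the vertices of generation $k$ are $C3^{-k}$-dense in $Y_j$, and a ball of comparable radius contains boundedly many of them. Hence $Y_j$ is doubling. By (T3), it follows that
\begin{equation}\label{e:long}
\text{a ball of radius $Cr$ contains boundedly many ends of handles with $|I_h|\ge r/10$.}
\end{equation}
The shorter intervals $I_h$ stay within distance $r/10$ of $Y_j$. So $X_j$ is doubling.

By (T2), within distance $r/2$ of any point of $Y_j$ there is the cell of a spare edge whose generation is $k+O(1)$. A point over the midpoint of this edge is at distance $\gtrsim r$ from the core, and hence from every $I_h$. This gives the corkscrew condition at points of $Y_j$. At a point of an outer third of $I_h$, use a subinterval if $r\lesssim|I_h|$, and otherwise move to the nearest end.

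(b) Let $x,y\in Y_j$ and $r=\varrho(x,y)$. By (T4), every edge $e=ab$ of generation $i$ satisfies
\[
|f(a)-f(b)|^2\le2\cdot3^{-i}\int_{[e]}|f'|^2\,ds.
\]
Follow the ancestors of an edge containing $x$. By (T1), the endpoints of its ancestors of generations $i+1$ and $i$ are joined by boundedly many edges of generation $i+1$. The same is true for $y$, and the two ancestors of generation $k$ are at bounded graph distance. All the cells involved lie in $Y_j\cap B(x,Cr)$. Summing $3^{-i/2}$ over $i\ge k$ proves (b) on $Y_j$.

If two points lie on the same $I_h$ and their distance is realized along it, integrate along that subinterval; for $Z=U$, do this only if they lie in the same outer third. In all other cases, each point can be moved along its interval to $Y_j$, within $Z$, through a distance at most $\varrho(x,y)$. This reduces (b) to the previous case.

(c) If $x$ is at distance at least $2r$ from $Y_j$, use a piecewise linear function on its interval. Otherwise, after enlarging $r$ by a bounded factor, we may assume $x\in Y_j$. Let $g$ be the indicator function of the vertices of generation $k$ within a large fixed graph distance of $\pi_k(x)$. Truncate the functions $u_e$ of (T5) to $[0,1]$. For each edge $e=ab$ of generation $k$, put
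\[
\phi=g(a)+(g(b)-g(a))u_e\qquad\text{on }[e],
\]
interpolated linearly along edges. A vertex shared by two cells lies over a common endpoint, so these definitions agree.

Interpolate linearly on the intervals $I_h$ with $k(h)\ge k$. By (T5), the energy so far is $\lesssim3^k$. Every other $I_h$ has length at least $6r$. On it, let $\phi$ keep each end value for a distance $r$, and then decrease linearly to zero over a further distance $r$. By \eqref{e:long}, this costs $\lesssim1/r$.

Finally, the pieces $X_j$ meet only at their terminals, and the terminals of $X_j$ are at distance $3^{-j}$. So a ball of radius $r$ meets boundedly many pieces with $3^{-j}\ge r$, and the union of the remaining pieces has diameter $\lesssim r$. This gives (a) for $X$. For (b), pass through successive terminals and sum a geometric series.

For (c), suppose first that $\varrho(x,x_\infty)\lesssim r$. Choose $j$ with $3^{-j}$ a large multiple of $r$, taking $\phi=1$ if there is no such $j$. Let $\phi=1$ beyond $X_j$, and on $X_j$ use the function constructed above around the terminal that $X_j$ shares with $X_{j+1}$. In the remaining case, at most two pieces are near $x$, and both are much larger than $r$. Use the construction in one piece, or in both pieces around their common terminal.
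\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
The compact doubling space $(X,\varrho)$ carries a doubling measure $m$ \cite[Chapter 13]{Hei}. By Lemma \ref{l:space}(b), $\|f\|_\infty^2\lesssim\sE(f)+\|f\|_2^2$, so $(\sE,\sF)$ is closed in $L^2(X,m)$. It is Markovian and strongly local, with $d\Gamma(f)=|f'|^2\,ds$. It is regular by Lemma \ref{l:space}(c) and the Stone--Weierstrass theorem.

We change the metric so that the scale function does not depend on the location. Put $\theta_x(s)=s\,m(B_\varrho(x,s))$. For some $a>1$,
\[
S/s\le\theta_x(S)/\theta_x(s)\lesssim(S/s)^a\qquad(0<s\le S).
\]
By doubling, $\theta_x(\varrho(x,y))\asymp\theta_y(\varrho(x,y))$, and the sum of these two quantities is a quasimetric. By \cite[Proposition 14.5]{Hei}, there are $\beta>2$ and a metric $d$ with $d(x,y)^\beta\asymp\theta_x(\varrho(x,y))$.

Given $x$ and $r$, choose $s$ with $\theta_x(s)\asymp r^\beta$. Then
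\[
B_\varrho(x,s/C)\subset B_d(x,r)\subset B_\varrho(x,Cs),\qquad m(B_d(x,r))/r^\beta\asymp1/s,
\]
and changing one of $r,s$ by a bounded factor changes the other by a bounded factor. Thus $m$ is doubling and $U$ is a corkscrew domain for $d$. With $\Psi(r)=r^\beta$, Lemma \ref{l:space}(b) gives $\PI(\Psi)$ and $\PI_U(\Psi)$, and Lemma \ref{l:space}(c) gives $\capa(\Psi)$. So $X$ satisfies $\HKE(\Psi)$ by Theorem \ref{t:char}, and $U$ satisfies $\HKE_U(\Psi)$ by Theorem \ref{t:hke}.

Choose $f_j$ on $Y_j$, linear on edges, with $\sE(f_j)=2^{-j}$ and $\sH(f_j)\ge2^j$. Add constants so that these functions agree at common terminals, and extend them as constants along the outer thirds of the $I_h$. The resulting function $f$ on $U$ has energy $1$ and is bounded by Lemma \ref{l:space}(b). Hence $f\in\sF(U)$. If $F\in\sF$ agreed with $f$ on $U$, then
\[
\sE(F)\ge\sum_h\frac{|f(x_h)-f(y_h)|^2}{|I_h|}=\frac1{C_0}\sum_{j\ge1}\sH(f_j)=\infty,
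\]
which is impossible.
\end{proof}

\subsection{Concluding remarks}

The proof of Theorem \ref{t:example} shows that the extension property can fail even when the resistance metrics of $X$ and $U$ are doubling and comparable on $U$. The ambient space was built for this purpose, however. Each doubling of the gain adds a new pair of ladders, and so a new independent signal at the ends of the handles. We do not know whether the John condition in Theorem \ref{t:extend} can be replaced by measure density when $X$ is the Sierpi\'nski gasket or carpet.

\end{document}
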